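\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sd}{\mathbb{S}_{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A power improvement for spherical codes of small angle\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(d,\theta)$ be the largest size of a spherical code of angle $\theta$ in $\bR^d$, and let $s_d(\theta)$ be the normalised measure of a cap of angular radius $\theta$. For fixed $\theta$, the covering bound $A(d,\theta)\ge s_d(\theta)^{-1}$ has been improved by a factor of order $d$, and later of order $d\log d$. We allow $\theta$ to depend on $d$ and prove that, uniformly for $\theta$ bounded away from $\pi/2$,
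$$
A(d,\theta)\ge \max\left\{\Big(\frac12-o(1)\Big)d\log d,\ \ c\cdot\min\Big\{d^2,\frac{1}{\theta^4\log d}\Big\}\right\}\cdot s_d(\theta)^{-1}.
$$
For $\theta=d^{-a}$ with $1/4<a<1/2$, this raises the factor from $d^{1+o(1)}$ to $d^{4a-o(1)}$. In this range, the known transfers from Euclidean packings fall below even the covering bound. Our codes are obtained by applying a non-linear expanding map to a spherical shell of a random lattice.
\end{abstract}

\section{Introduction}\label{sec-intro}

For $R\ge1$, let $K(d,R)$ be the largest number of unit balls with disjoint interiors that can be placed in contact with a ball of radius $R$ in $\bR^d$, from the outside. The classical \emph{kissing number} is $K(d):=K(d,1)$.

In high dimensions, the known upper and lower bounds on $K(d)$ differ exponentially. Kabatjanski\u{\i} and Leven\v{s}te\u{\i}n~\cite{KL} proved that $K(d)\le 2^{(0.401\ldots+o(1))d}$, while a covering argument of Chabauty~\cite{Chabauty}, Shannon~\cite{Shannon} and Wyner~\cite{Wyner} gives $K(d)=\Omega(\sqrt d\,(2/\sqrt3)^d)$. Jenssen, Joos and Perkins~\cite{JJP} gained a factor of order $d$ over the latter. Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} improved their constant, showing that
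\begin{equation}\label{eq:GKLP}
K(d)\ge(1+o(1))\,\frac{\sqrt{3\pi}}{4\sqrt2}\,\log\frac32\cdot d^{3/2}\cdot\Big(\frac2{\sqrt3}\Big)^d,
\end{equation}
and Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CMJS} gained a further factor of order $\log d$. All these results extend to every fixed $R$.

We show that the gain over the covering argument becomes a higher power of $d$ when the central ball is large.

\begin{theorem}\label{thm:kissing}
There is an absolute constant $c>0$ such that, for all large $d$ and all $1\le R\le\sqrt d$,
$$
K(d,R)\ge c\,\Big(d\log d+\frac{R^4}{\log d}\Big)\cdot\sqrt d\cdot\bigg(\frac{(R+1)^2}{2\sqrt{R(R+2)}}\bigg)^{d-1}.
$$
\end{theorem}

This is a special case of a result on spherical codes. A \emph{spherical code of angle $\theta$} is a subset of the unit sphere $\Sd\subseteq\bR^d$ in which distinct points make an angle of at least $\theta$. We write $A(d,\theta)$ for the largest size of such a set, and $s_d(\theta)$ for the proportion of $\Sd$ occupied by a cap of angular radius $\theta$. The covering bound reads $A(d,\theta)\ge s_d(\theta)^{-1}$. For fixed $\theta\in(0,\pi/2)$, the general form of~\eqref{eq:GKLP} proved in~\cite{GKLP} is
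$$
A(d,\theta)\ge(1+o(1))\log\frac{\sin\theta}{\sqrt2\sin(\theta/2)}\cdot d\cdot s_d(\theta)^{-1},
$$
and the bound of~\cite{CMJS} is
\begin{equation}\label{eq:CMJS}
A(d,\theta)\ge\Big(\frac12-o(1)\Big)\,d\log d\cdot s_d(\theta)^{-1}.
\end{equation}
These codes are disordered. For disordered packings of Euclidean space, Parisi and Zamponi~\cite{PZ} predict that the gain cannot exceed $(1+o(1))\,d\log d$.

In Euclidean space, lattices do much better. Klartag~\cite{Klartag} constructed lattice packings of density $\Omega(d^2 2^{-d})$. An extra factor $\log\log d$ was obtained by Abuya, Gargava and Zhao~\cite{AGZ} in infinitely many dimensions, and by Gargava, Gr\"obner and Simkin~\cite{GGS} in all large dimensions. A packing can be turned into a spherical code by projecting a piece of it onto the sphere, see~\cite{KL,CohnZhao}. However, relative to the covering bound, this costs a factor of about $\cos^d(\theta/2)=\me^{-\Theta(\theta^2d)}$, which destroys every polynomial gain once $\theta$ is a large multiple of $\sqrt{(\log d)/d}$.

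Our main result replaces this exponential loss by a polynomial one.

\begin{theorem}\label{thm:sph-code}
There is an absolute constant $c>0$ such that the following holds for every fixed $\theta_0<\pi/2$. As $d\to\infty$, uniformly for $0<\theta\le\theta_0$,
$$
A(d,\theta)\ge \max\left\{\Big(\frac12-o(1)\Big)d\log d,\ \ c\cdot\min\Big\{d^2,\frac{1}{\theta^4\log d}\Big\}\right\}\cdot s_d(\theta)^{-1}.
$$
In particular, if $\theta=d^{-a}$ with $1/4<a\le1/2$, then $A(d,\theta)\ge d^{4a-o(1)}\cdot s_d(\theta)^{-1}$.
\end{theorem}

Since $K(d,R)=A(d,\theta)$ when $\sin(\theta/2)=1/(R+1)$, Theorem~\ref{thm:kissing} follows from Theorem~\ref{thm:sph-code} with $\theta_0=\pi/3$ and the estimate~\eqref{eq:cap} below.

The new content of Theorem~\ref{thm:sph-code} is the term $1/(\theta^4\log d)$. The term $d^2$ is a direct consequence of~\cite{Klartag}, and the term $\frac12d\log d$ comes from running the argument of~\cite{CMJS} uniformly in $\theta$. For a fixed angle, and in particular for $K(d)$ itself, the theorem gives~\eqref{eq:CMJS} and nothing more. We have not been able to decide whether a gain of $d^{1+\Omega(1)}$ is possible there.

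As in~\cite{Klartag}, we start from a random lattice and deform it. Klartag's deformation is linear, so it has about $d^2$ parameters. Our lattice has about $\me^{\theta^2d/8}$ vectors that are too short, far too many for this. However, we use only the lattice points in a thin spherical shell, and a short vector $v$ can join two such points only if they lie in two thin slabs orthogonal to $v$. We push these slabs apart, simultaneously for all $v$. Each point then takes part in only polynomially many pushes. Moreover, every push is monotone, so it never shortens any distance. The pushes that were not meant for a given pair of points add up to nearly a dilation, which disappears when we project to the unit sphere.

To control the fluctuations around this dilation, we compare the short vectors of the lattice with a Poisson process. Such comparisons go back to Rogers~\cite{Rogers56}; see also Klartag~\cite{KlartagPoisson}. We need moments of order up to $d/\log d$, and we prove a suitable estimate in Section~\ref{sec-lattice}. The codes are constructed in Section~\ref{sec-codes}.

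\section{Notation}\label{sec-prelim}

Logarithms are natural, and $d$ is always sufficiently large. The letter $C$ denotes an absolute constant, which may change from line to line. We write $B_r$ for the closed ball of radius $r$ centred at the origin, $\vol$ for the Lebesgue measure, and $\hat v:=v/\|v\|$. For non-zero $x,y\in\bR^d$,
\begin{equation}\label{eq:proj}
\|x-y\|^2=(\|x\|-\|y\|)^2+\|x\|\,\|y\|\,\|\hat x-\hat y\|^2.
\end{equation}

A coordinate of a uniform point of $\Sd$ has density $\phi(t):=b_d(1-t^2)^{(d-3)/2}$ on $[-1,1]$, where $b_d=(1+o(1))\sqrt{d/(2\pi)}$. As $s_d(\theta)=b_d\int_0^\theta\sin^{d-2}t\dd t$, we have
\begin{equation}\label{eq:cap}
\frac{b_d\sin^{d-1}\theta}{d-1}\le s_d(\theta)\le\frac{b_d\sin^{d-1}\theta}{(d-1)\cos\theta}\qquad\text{for }0<\theta<\frac\pi2.
\end{equation}

A lattice has \emph{intensity} $\rho$ if its covolume is $1/\rho$. By averaging, for every bounded measurable set $S$, some translate of such a lattice has at least $\rho\,\vol(S)$ points in $S$.

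\section{Short vectors of a random lattice}\label{sec-lattice}

\subsection{The random lattice model}

Let $L$ be a random lattice of intensity $\rho$ in $\bR^d$, distributed according to the $\mathrm{SL}_d(\bR)$-invariant probability measure. A tuple of vectors of $L$ is \emph{primitive} if it extends to a basis of $L$. We use the following classical mean value formulas.

\begin{theorem}[Siegel~\cite{Siegel}; see also~\cite{Rogers55,Schmidt}]\label{thm:siegel}
Let $1\le n<d$ and let $F:(\bR^d)^n\to\bR$ be an integrable Borel function. The sum of $F$ over the linearly independent $n$-tuples in $L$ has expectation $\rho^n\int F$. The sum over the primitive $n$-tuples has expectation $\rho^n\int F\big/\prod_{i=0}^{n-1}\zeta(d-i)$.
\end{theorem}

Fix $r>0$ and let $V:=\rho\,\vol(B_r)$. Let $H$ be the set of non-zero vectors in $B_r$ whose first non-zero coordinate is positive, and let $\nu$ be the measure $\rho\cdot\vol$ on $H$, of total mass $V/2$. Then
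$$
\cV:=L\cap H
$$
contains one vector from each pair $\pm v$ of non-zero lattice vectors of length at most $r$.

\begin{lemma}\label{lm:variance}
If $g$ is a Borel function from $H$ to a Euclidean space with $\|g\|\le1$, then
$$
\bE\,\Big\|\sum_{v\in\cV}g(v)-\int g\dd\nu\Big\|^2\le\int\|g\|^2\dd\nu+8V2^{-d}.
$$
\end{lemma}

\begin{proof}
Expand the square and apply Theorem~\ref{thm:siegel} with $n=1,2$. What remains is $\int\|g\|^2\dd\nu$ plus the contribution of the ordered pairs of distinct parallel vectors in $\cV$. Such a pair consists of two positive multiples of a lattice vector of length at most $r/2$. Hence their expected number is at most $\rho\int_{B_{r/2}}(r/\|v\|)^2\dd v\le 8V2^{-d}$.
\end{proof}

\subsection{A Poisson-type tail bound}

Let $\gamma:=10^{-6}$, and fix $r_1$ with $r\le r_1\le(1+\gamma)r$. Call a tuple $(v_0,\dots,v_j)$ of lattice vectors \emph{rigid} if it is primitive and
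\begin{equation}\label{eq:rigid}
\Big\|\sum_{i=0}^j a_iv_i\Big\|\ge0.9\,r_1\|a\|\qquad\text{for all }a\in\bR^{j+1}.
\end{equation}
Rigidity is preserved by reordering and by passing to subtuples. Since $0.9\sqrt2>1$, the only non-zero vectors of $L\cap B_{r_1}$ in the real span of a rigid tuple are among $\pm v_0,\dots,\pm v_j$.

\begin{lemma}\label{lm:rigid}
If $j+1\le10^{-4}d$, then the expected number of linearly independent, non-rigid tuples of lattice vectors in $B_{r_1}\times B_r^j$ is at most $V^{j+1}\me^{-5\gamma d}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:siegel}, this expectation is at most $\me^{\gamma d}V^{j+1}(q_1+q_2)$. Here $q_1:=1-\prod_{i=0}^{j}\zeta(d-i)^{-1}\le2^{-d/2}$, and $q_2$ is the probability that a uniform point $(v_0,\dots,v_j)$ of $B_{r_1}\times B_r^j$ violates~\eqref{eq:rigid}.

We may generate the directions $\hat v_i$ by normalising the columns of a $d\times(j+1)$ standard Gaussian matrix. By~\cite[Theorem~II.13]{DS}, with probability at least $1-2\me^{-t^2/2}$ all singular values of this matrix are within $\sqrt{j+1}+t$ of $\sqrt d$. For $t=0.01\sqrt d$, this gives $\|\sum a_i\hat v_i\|\ge\frac{0.98}{1.02}\|a\|$ for all $a$. If in addition $\|v_i\|\ge0.97r$ for every $i$, then~\eqref{eq:rigid} holds. Thus $q_2\le2\me^{-d/20000}+d\cdot0.97^d$, and $q_1+q_2\le\me^{-6\gamma d}$.
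\end{proof}

The next lemma says that, seen from one further lattice vector $w$, sums over $\cV$ are concentrated as they would be for a Poisson process.

\begin{lemma}\label{lm:tail}
Suppose that $V\ge1$. Let $\ell\le k$ be positive integers such that $k$ is even and $k\log(4kV)\le\gamma d$. Let $W\subseteq B_{r_1}\setminus\{0\}$ be a Borel set, and let $(w,v)\mapsto g_w(v)$ be a Borel function from $W\times H$ to $[0,1/\ell]$ with $\int g_w^2\dd\nu\le1/\ell$ for all $w\in W$. Put
$$
Z_w:=\sum_{v\in\cV\setminus\{\pm w\}}g_w(v)-\int g_w\dd\nu.
$$
Then the expected number of $w\in L\cap W$ with $|Z_w|\ge3k/\ell$ is at most $2\me^{-k}\rho\,\vol(W)+\me^{-\gamma d}$.
\end{lemma}

\begin{proof}
Call $(w,v_1,\dots,v_j)$, where $j\ge0$, \emph{admissible} if $w\in L\cap W$ and $v_1,\dots,v_j$ are distinct elements of $\cV\setminus\{\pm w\}$. Call $w\in L\cap W$ \emph{regular} if all admissible tuples that start with $w$ and have $j\le k$ are rigid. Let $N$ be the number of admissible tuples with $j\le2k$ that are linearly independent but not rigid. Since $k\le\gamma d$, Lemma~\ref{lm:rigid} gives
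\begin{equation}\label{eq:N}
\bE N\le(2k+1)V^{2k+1}\me^{-5\gamma d}.
\end{equation}

\begin{claim}\label{cl:irregular}
For each $0\le j\le k$, there are at most $N$ linearly independent admissible tuples $(w,v_1,\dots,v_j)$ in which $w$ is not regular.
\end{claim}

\begin{poc}
It is enough to show that every such tuple $T$ is an initial segment of a tuple counted by $N$. This is clear if $T$ is not rigid. Otherwise, take a non-rigid admissible tuple $T'$ that starts with $w$ and has at most $k$ further entries. Append to $T$, one at a time, the entries of $T'$ that are missing from it. The final tuple is not rigid. Consider the first non-rigid tuple that appears. It was obtained from a rigid tuple by appending a vector of $L\cap B_{r_1}$ that differs, even up to sign, from all earlier entries. This vector lies outside their span, so the tuple is linearly independent and is counted by $N$.
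\end{poc}

Let $m_w:=\int g_w\dd\nu\le V$. By the binomial theorem, and after grouping equal summation variables, we have for every finite set $P\subseteq H$ that
\begin{equation}\label{eq:expand}
\Big(\sum_{v\in P}g_w(v)-m_w\Big)^k=\sum_{j=0}^k\ \sum_{\substack{v_1,\dots,v_j\in P\\ \text{distinct}}}F_j(w,v_1,\dots,v_j),
\end{equation}
where the Borel functions $F_j$ do not depend on $P$. A set of size $i\le k$ has at most $k^i$ partitions, so $\sum_j\sup|F_j|\le(k+V)^k$.

First let $P$ be a Poisson process on $H$ with intensity measure $\nu$, and let $\tilde Z_w:=\sum_{v\in P}g_w(v)-m_w$. Then~\eqref{eq:expand} gives $\bE\tilde Z_w^k=\sum_j\int F_j(w,\cdot)\dd\nu^j$. As $\me^z-1-z\le z^2$ for $|z|\le1$,
$$
\bE\,\me^{\pm\ell\tilde Z_w}=\exp\Big(\int(\me^{\pm\ell g_w}-1\mp\ell g_w)\dd\nu\Big)\le\me^{\ell}\le\me^k.
$$
Together with the inequality $z^k\le(k/(\me\ell))^k\me^{\ell|z|}$, this shows that $\bE\tilde Z_w^k\le2(k/\ell)^k$.

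Now take $P=\cV\setminus\{\pm w\}$ in~\eqref{eq:expand} and sum over the regular $w$. All tuples that occur are linearly independent. By Claim~\ref{cl:irregular}, for each $j$ at most $N$ linearly independent tuples of $(L\cap W)\times\cV^j$ fail to occur. So Theorem~\ref{thm:siegel} yields
$$
\bE\sum_{w\text{ regular}}Z_w^k\le\rho\int_W\bE\tilde Z_w^k\dd w+(k+V)^k\,\bE N\le2\Big(\frac k\ell\Big)^k\rho\,\vol(W)+(k+V)^k\,\bE N.
$$
By the case $j=0$ of the claim, at most $N$ vectors $w$ are not regular. Since $k$ is even and $3k/\ell\ge1$, the expectation in the lemma is at most
$$
2\cdot3^{-k}\rho\,\vol(W)+\big((k+V)^k+1\big)\,\bE N.
$$
By~\eqref{eq:N}, the last term is at most $(4kV)^{4k}\me^{-5\gamma d}\le\me^{-\gamma d}$.
\end{proof}

\section{Spherical codes in high dimensions}\label{sec-codes}

Most of this section is spent on the following result, which is the main case of Theorem~\ref{thm:sph-code}.

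\begin{theorem}\label{thm:window}
There is an absolute constant $c>0$ such that, for all large $d$ and all $10\,d^{-1/2}\le\theta\le d^{-1/4}$,
$$
A(d,\theta)\ge\frac{c}{\theta^4\log d}\cdot s_d(\theta)^{-1}.
$$
\end{theorem}

\subsection{The deformation $\Phi$}

Let $\theta$ be as in Theorem~\ref{thm:window}, and let $\eps\in(0,1)$ be a sufficiently small absolute constant. The constants $C$ below do not depend on $\eps$, and all $o(\cdot)$ terms are uniform in $\theta$. Put
$$
r:=\Big(1+\frac{20}d\Big)\cdot2\sin\frac\theta2,\qquad\delta:=\frac1{dr},\qquad\alpha:=\frac r2-2\delta,\qquad p:=\delta\,\phi\Big(\frac r2\Big),\qquad D:=\frac{\eps}{r^4\log d}.
$$
Then
\begin{equation}\label{eq:range}
dr^2\ge64,\qquad dr^4\le2,\qquad\delta\le r/64,\qquad\alpha\ge r/4,\qquad1\le D\le d^2.
\end{equation}
Choose $\rho$ so that $V=\rho\,\vol(B_r)$ equals $D/p$, and let $L$, $\cV$ and $\nu$ be as in Section~\ref{sec-lattice}. Since $1\le b_d\le\sqrt d$, we have
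\begin{equation}\label{eq:V}
1\le V\le d^3\me^{dr^2/4}.
\end{equation}

The function $-(\log\phi)'(t)=(d-3)t/(1-t^2)$ is at most $1/\delta$ on $[\alpha,r/2]$ and at least $1/(8\delta)$ on $[\alpha,1)$. Hence $\phi(t)\le\me^2\phi(r/2)\,\me^{-(t-\alpha)/(8\delta)}$ for $t\ge\alpha$, and so
\begin{equation}\label{eq:moments}
\int_\alpha^1t^j\phi(t)\dd t\le Cp\,r^j\qquad\text{for }0\le j\le4.
\end{equation}
If $v$ is uniform in $B_r$, then $\|v\|$ and $\hat v$ are independent, and
\begin{equation}\label{eq:radial}
\bE[\,r-\|v\|\,]=\frac r{d+1},\qquad\bE[\,(r-\|v\|)^2\,]\le\frac{2r^2}{d^2}.
\end{equation}

Let $\psi:\bR\to[-1,1]$ be the continuous odd function that is $0$ on $[0,\alpha]$, linear on $[\alpha,\alpha+\delta]$ and $1$ on $[\alpha+\delta,\infty)$. For non-zero $v\in B_r$ and $x\in\bR^d$, define
$$
U_v(x):=2(r-\|v\|)\,\psi(\ip x{\hat v})\,\hat v\qquad\text{and}\qquad\Phi(x):=x+\sum_{v\in\cV}U_v(x).
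$$
Note that $U_{-v}=U_v$. Thus the integral with respect to $\nu$ of a function of $U_v$ is $V/2$ times its average over $B_r$. Since $\psi$ is non-decreasing,
\begin{equation}\label{eq:monotone}
\ip{U_v(y)-U_v(x)}{y-x}\ge0\qquad\text{for all }x,y\in\bR^d.
\end{equation}
In particular, $\|\Phi(y)-\Phi(x)\|\ge\|y-x\|$.

We apply $\Phi$ in the shell
$$
S:=\{x\in\bR^d:1-1/d\le\|x\|\le1\}.
$$
There, the average of $\Phi$ is very close to a dilation.

\begin{lemma}\label{lm:mean}
There is a number $\kappa$ with $0\le\kappa\le CDr^2/d=o(1)$ such that, for every $x\in S$, we have $\int U_v(x)\dd\nu(v)=\kappa_xx$ for some $\kappa_x$ with $|\kappa_x-\kappa|\le1/d$.
\end{lemma}

\begin{proof}
By rotational symmetry and~\eqref{eq:radial}, the integral equals $m(\|x\|)\,\hat x$, where
$$
m(\lambda):=\frac{2Vr}{d+1}\int_\alpha^1t\,\psi(\lambda t)\,\phi(t)\dd t\qquad\text{for }0<\lambda\le1.
$$
Let $\kappa:=m(1)$. By~\eqref{eq:moments} and~\eqref{eq:range}, $\kappa\le CDr^2/d\le C/\log d$. The function $\psi$ is $(1/\delta)$-Lipschitz, so for $1-1/d\le\lambda\le1$ and $t\ge0$ we have $|\psi(t)-\psi(\lambda t)|\le rt$. Using~\eqref{eq:moments} again, $|m(\lambda)-\kappa|\le CDr^4/d=o(1/d)$. Therefore $m(\lambda)/\lambda=\kappa+o(1/d)$.
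\end{proof}

\subsection{Local analysis in $S$}

We now fix a point of $S$. We show that, with high probability, $\Phi$ multiplies its norm by about $1+\kappa$, and leaves it at distance at least about $(1+\kappa)r$ from its lattice neighbours.

\begin{lemma}\label{lm:norm}
Uniformly for $y\in S$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:norm}
\big|\,\|\Phi(y)\|-(1+\kappa)\,\big|\le4/d.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi(y)=(1+\kappa_y)y+\xi$. By~\eqref{eq:range}, \eqref{eq:moments} and~\eqref{eq:radial},
$$
\int\|U_v(y)\|^2\dd\nu\le\frac{CDr^2}{d^2}=o(d^{-1})\qquad\text{and}\qquad\int\ip{U_v(y)}y^2\dd\nu\le\frac{CDr^4}{d^2}=o(d^{-2}).
$$
Also, $V2^{-d}$ is exponentially small by~\eqref{eq:V}. So Lemma~\ref{lm:variance} and Markov's inequality show that, with probability $1-o(1)$, both $\|\xi\|^2\le1/d$ and $|\ip\xi y|\le1/d$. In this case $\|\Phi(y)\|$ differs from $(1+\kappa_y)\|y\|$ by at most $(3/2+o(1))/d$. The latter differs from $1+\kappa$ by at most $(2+o(1))/d$.
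\end{proof}

Let $r_1:=(1+\kappa)r$, so that $r\le r_1\le(1+\gamma)r$. For $y\in S$, define
$$
W(y):=\{w\in\bR^d:\ r-2\delta\le\|w\|\le r_1,\ \ y-w\in S,\ \ \|y-w\|\le\|y\|\}.
$$
Let $w\in W(y)$ and $x:=y-w$. We have $0\le\|y\|^2-\|x\|^2\le2/d\le\|w\|^2$, from which
\begin{equation}\label{eq:slabs}
\ip y{\hat w}\ge\frac{\|w\|}2\ge\alpha+\delta\qquad\text{and}\qquad\ip x{\hat w}\le0.
\end{equation}
The effect of the push $U_v$ on the pair $x,y$, in units of $r/d$, is
$$
f_w(v):=\frac dr\,\ip{U_v(y)-U_v(x)}{\hat w}.
$$
It is non-negative by~\eqref{eq:monotone}. The second estimate of the next lemma is the source of the exponent $4$ in our theorems.

\begin{lemma}\label{lm:cross}
For all $y\in S$ and $w\in W(y)$,
$$
\int f_w\dd\nu\ge\kappa d\,\frac{\|w\|}r-2\qquad\text{and}\qquad\int f_w^2\dd\nu\le CDr^4.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:slabs}, the numbers $\ip y{\hat w}$ and $-\ip x{\hat w}$ are non-negative, and their sum is $\|w\|\le2r$. So Lemma~\ref{lm:mean} gives
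$$
\int f_w\dd\nu=\frac dr\big(\kappa_y\ip y{\hat w}-\kappa_x\ip x{\hat w}\big)\ge\frac dr\Big(\kappa-\frac1d\Big)\|w\|,
$$
which implies the first inequality.

For the second one, note that $f_w(v)=0$ unless $|\ip z{\hat v}|\ge\alpha$ for some $z\in\{\hat x,\hat y\}$. Also, since $\psi$ is $(1/\delta)$-Lipschitz and $\|w\|/\delta\le2dr^2$,
\begin{equation}\label{eq:fbound}
f_w(v)\le4\cdot\frac{d(r-\|v\|)}r\cdot dr^2\cdot\ip{\hat v}{\hat w}^2.
\end{equation}
Fix $z\in\{\hat x,\hat y\}$, and note that $|\ip z{\hat w}|\le3r$. Write a uniform point of $\Sd$ as $\omega=tz+\sqrt{1-t^2}\,\omega'$, where $t$ has density $\phi$ and $\omega'$ is an independent uniform unit vector orthogonal to $z$. Then $|\ip\omega{\hat w}|\le3r|t|+|\ip{\omega'}{\hat w}|$ and $\bE\ip{\omega'}{\hat w}^4\le3/(d^2-1)$. By~\eqref{eq:moments} and $dr^4\le2$,
$$
\bE\big[\,\ip\omega{\hat w}^4\,\mathbf 1_{\{|t|\ge\alpha\}}\,\big]\le Cp\,(r^8+d^{-2})\le Cp\,d^{-2}.
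$$
Combining this with~\eqref{eq:fbound} and~\eqref{eq:radial}, we get $\int f_w^2\dd\nu\le CV\cdot d^2r^4\cdot p\,d^{-2}=CDr^4$.
\end{proof}

\begin{lemma}\label{lm:distance}
Uniformly for $y\in S$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:distance}
\|\Phi(y)-\Phi(x)\|\ge\Big(1+\kappa-\frac9d\Big)r\quad\text{for all }x\in(y+L)\cap S\text{ with }x\ne y\text{ and }\|x\|\le\|y\|.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:siegel}, \eqref{eq:V} and~\eqref{eq:range}, the expected number of non-zero vectors of $L$ that are shorter than $r-2\delta$ is
$$
V(1-2\delta/r)^d\le d^3\exp\Big(\frac1{2r^2}-\frac2{r^2}\Big)=o(1).
$$
If $\|y-x\|>r_1$, then the required inequality follows from~\eqref{eq:monotone}. It remains to consider the points $x=y-w$ with $w\in L\cap W(y)$.

Let $\ell:=2\lceil2\log d\rceil$. As $\eps$ is small, Lemma~\ref{lm:cross} gives $\int f_w^2\dd\nu\le C\eps/\log d\le1/\ell$. Let $g_w:=\min\{f_w,1/\ell\}$, and define $Z_w$ as in Lemma~\ref{lm:tail}. Since $f_w-g_w\le\ell f_w^2$,
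\begin{equation}\label{eq:trunc}
\int g_w\dd\nu\ge\int f_w\dd\nu-1.
\end{equation}
Define $\lambda_w$ by $\|w\|=(1+\lambda_w/d)\,r$, and let $\lambda_w^+:=\max\{\lambda_w,0\}$. Note that $\lambda_w^+\le\kappa d$.

\begin{claim}\label{cl:deviation}
With probability $1-o(1)$, every $w\in L\cap W(y)$ satisfies $|Z_w|\le\lambda_w^++6$.
\end{claim}

\begin{poc}
Split $W(y)$ into the sets $W_i:=\{w\in W(y):(i-1)\ell\le\lambda_w^+<i\ell\}$, where $1\le i\le\kappa d/\ell+1$. Every $w\in W_i$ has $\|w\|\le(1+i\ell/d)r$ and, by~\eqref{eq:slabs}, $\ip{\hat y}{\hat w}\ge\alpha$. So~\eqref{eq:moments} gives
$$
\rho\,\vol(W_i)\le V\me^{i\ell}\cdot Cp=CD\me^{i\ell}.
$$
We apply Lemma~\ref{lm:tail} to $W_i$ with the even integer $k:=(i+1)\ell$. To check its hypothesis, note that Lemma~\ref{lm:mean} and $r^{-2}\ge\sqrt{d/2}$ give $k\le\kappa d+2\ell\le C\eps/(r^2\log d)$. Hence, by~\eqref{eq:V} and~\eqref{eq:range},
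$$
k\log(4kV)\le\frac{C\eps}{r^2\log d}\Big(\frac{dr^2}4+5\log d\Big)\le C\eps d\le\gamma d.
$$
For $w\in W_i$ we have $3k/\ell=3(i-1)+6\le\lambda_w^++6$. Therefore the expected number of $w\in L\cap W_i$ that violate the claim is at most $CD\me^{-\ell}+\me^{-\gamma d}\le Cd^{-2}$. There are at most $d$ values of $i$, and the claim follows.
\end{poc}

Suppose that the conclusion of the claim holds, and let $w\in L\cap W(y)$. If $\lambda_w<0$, then one of $\pm w$ lies in $\cV$. By~\eqref{eq:slabs}, the value of $f_w$ at this vector is
$$
2|\lambda_w|\big(\psi(\ip y{\hat w})-\psi(\ip x{\hat w})\big)\ge2|\lambda_w|.
$$
Thus, whatever the sign of $\lambda_w$, we obtain from~\eqref{eq:trunc} and Lemma~\ref{lm:cross} that
\begin{align*}
\frac dr\,\ip{\Phi(y)-\Phi(x)}{\hat w}&=d+\lambda_w+\sum_{v\in\cV}f_w(v)\ \ge\ d+|\lambda_w|+\int g_w\dd\nu+Z_w\\
&\ge d+\kappa d+\big(|\lambda_w|+\kappa\lambda_w\big)-3+Z_w.
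\end{align*}
As $0\le\kappa\le1$, we have $|\lambda_w|+\kappa\lambda_w\ge\lambda_w^+$. So the right-hand side is at least $d+\kappa d-9$, which gives~\eqref{eq:distance}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

Call $y\in S$ \emph{good} for $L$ if both~\eqref{eq:norm} and~\eqref{eq:distance} hold. By Lemmas~\ref{lm:norm} and~\ref{lm:distance} and Fubini's theorem, there is a lattice $L$ for which the good points have volume at least $\vol(S)/2\ge\vol(B_1)/4$. Some translate of this lattice contains a set $X$ of good points with
$$
|X|\ge\frac{\rho\,\vol(B_1)}4=\frac D{4pr^d}.
$$
By the definitions of $p$ and $r$ and by~\eqref{eq:cap},
$$
pr^d=\frac{b_d}d\,r^{d-1}\Big(1-\frac{r^2}4\Big)^{(d-3)/2}\le\frac{\me^{20}\,b_d\sin^{d-1}\theta}{d\cos^2(\theta/2)}\le2\me^{20}s_d(\theta).
$$
Since $D\ge\eps/(2\theta^4\log d)$, the set $X$ has the required size.

Let $x,y\in X$ be distinct, say with $\|x\|\le\|y\|$. By~\eqref{eq:norm} and~\eqref{eq:range}, we have $(\|\Phi(x)\|-\|\Phi(y)\|)^2\le64/d^2\le r^2/d$. So~\eqref{eq:proj}, \eqref{eq:norm} and~\eqref{eq:distance} give
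$$
\bigg\|\frac{\Phi(x)}{\|\Phi(x)\|}-\frac{\Phi(y)}{\|\Phi(y)\|}\bigg\|^2\ge r^2\cdot\frac{(1+\kappa-9/d)^2-1/d}{(1+\kappa+4/d)^2}\ge r^2\Big(1-\frac{27}d\Big)\ge\Big(2\sin\frac\theta2\Big)^2.
$$
Hence the radial projection of $\Phi(X)$ to $\Sd$ is a spherical code of angle $\theta$ and size $|X|$. \qed

\subsection{Proof of Theorem~\ref{thm:sph-code}}

The remaining two terms of Theorem~\ref{thm:sph-code} come from the following results.

\begin{theorem}[Klartag~\cite{Klartag}]\label{thm:Klartag}
There is an absolute constant $c_0>0$ such that, for all $d$ and $r>0$, some lattice in $\bR^d$ has minimum distance at least $r$ and intensity at least $c_0d^2/\vol(B_r)$.
\end{theorem}

\begin{theorem}[Theorem 1.3, \cite{CMJS}]\label{thm:graph}
Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$, in which any two distinct vertices have at most $2^{-7}\Delta(\log\Delta)^{-7}$ common neighbours. Then $G$ has an independent set of size at least $(1-o(1))\,n(\log\Delta)/\Delta$, where $o(1)\to0$ as $\Delta\to\infty$.
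\end{theorem}

\begin{lemma}\label{lm:tiny}
If $0<\theta\le10\,d^{-1/2}$, then $A(d,\theta)\ge d^2/(C\,s_d(\theta))$.
\end{lemma}

\begin{proof}
Let $r:=(1+1/d)\cdot2\sin(\theta/2)$ and $h:=r/(20\sqrt d)\le1/d$. The shell $\{x:1-h\le\|x\|\le1\}$ has volume at least $dh\,\vol(B_1)/2$. So some translate of the lattice from Theorem~\ref{thm:Klartag} has at least $c_0d^{5/2}r^{1-d}/40$ points in this shell. By~\eqref{eq:proj}, their radial projections are at mutual distances at least $\sqrt{r^2-h^2}\ge2\sin(\theta/2)$. Finally, $\cos^{d-1}(\theta/2)\ge1/C$, so~\eqref{eq:cap} gives $s_d(\theta)\ge r^{d-1}/(C\sqrt d)$.
\end{proof}

The next proof follows the discretisation argument of~\cite{CMJS}. We include it in order to check the uniformity in $\theta$.

\begin{lemma}\label{lm:large}
Uniformly for $d^{-1/2}\le\theta\le\theta_0$, we have $A(d,\theta)\ge(1/2-o(1))\,d\log d\cdot s_d(\theta)^{-1}$.
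\end{lemma}

\begin{proof}
Let $\eta:=\theta(\log d)/\sqrt d$, $n:=\lfloor1/(d\,s_d(\eta))\rfloor$ and $\Delta:=n\,s_d(\theta)$. By~\eqref{eq:cap}, we have $\log\Delta=(1/2+o(1))\,d\log d$ and $\log n=O(d\log d)$. Sample $n$ independent uniform points of $\Sd$, and join two of them if their angle is less than $\theta$.

Suppose that $x,y\in\Sd$ make an angle of at least $\eta$, so that $\|x+y\|\le2\cos(\eta/2)$. Every point $z$ within angle $\theta$ of both satisfies $\ip z{x+y}\ge2\cos\theta$. All such $z$ thus lie in one cap of angular radius $\theta'$, where $\cos\theta'=\cos\theta/\cos(\eta/2)$. We have
$$
\sin^2\theta'=\sin^2\theta-\cos^2\theta\tan^2\frac\eta2\le\sin^2\theta\,\Big(1-\frac{\cos^2\theta_0\log^2d}{4d}\Big),
$$
so $s_d(\theta')\le d^{-9}s_d(\theta)$ by~\eqref{eq:cap}.

By Chernoff's inequality and a union bound, with probability $1-o(1)$ all degrees are at most $(1+1/d)\Delta$, and every pair at angle at least $\eta$ has at most $2d^{-9}\Delta$ common neighbours. The expected number of points that have another point within angle $\eta$ is at most $n/d$. After deleting these points, we are left, for some outcome, with a graph on $(1-o(1))n$ vertices to which Theorem~\ref{thm:graph} applies with degree bound $(1+1/d)\Delta$. It gives a code of size at least $(1-o(1))(\log\Delta)/s_d(\theta)$.
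\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sph-code}]
For $\theta\le10\,d^{-1/2}$, both bounds in the maximum follow from Lemma~\ref{lm:tiny}. For larger $\theta$, the first one is Lemma~\ref{lm:large}. The second one follows from Theorem~\ref{thm:window} if $\theta\le d^{-1/4}$, and it is weaker than the first if $\theta>d^{-1/4}$.
\end{proof}

\end{document}
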